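\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Homeomorphs in dense $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\geq3$ we prove the following:

An $r$-uniform graph with $n$ vertices and at least $32m^{4/r!}n^{r-2/r!}$
edges contains a homeomorphic copy of every $r$-uniform graph with $m$ edges.

Thus the universal exponent in Linial's problem on $k$-dimensional complexes
satisfies $\lambda_{k}\geq2/(k+1)!$. For $k\geq3$ the best earlier bound was
$k^{-2k^{2}}$. For barycentric subdivisions we find the exact exponent:

An $r$-uniform graph with $n$ vertices and at least $\alpha n^{r}/r!$ edges
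contains the barycentric subdivision of every $r$-partite $r$-uniform graph
with at most $4^{-r-1}\alpha^{r!}n$ edges. The power of $\alpha$ cannot be
lowered.
\end{abstract}

Throughout, $r\geq3$, and graphs are $r$-uniform unless they are called
$2$-graphs. A \emph{face} of a graph is a nonempty subset of an edge. The faces
form a simplicial complex of dimension $k=r-1$. A \emph{homeomorph} of $H$ is a
graph whose complex is homeomorphic to that of $H$.

How many edges force a graph of order $n$ to contain a homeomorph of a given
graph $H$? A theorem of Erd\H{o}s \cite{Erd64} gives the bound
$O(n^{r-\lambda})$ with some $\lambda=\lambda(H)>0$, and Linial suggested that
$\lambda$ can be chosen to depend only on the dimension; see \cite{LNY22}.
Write $\lambda_{k}$ for the supremum of those $\lambda$ that work for all $H$
of dimension $k$. Mader \cite{Mad67} showed that $\lambda_{1}=1$. Keevash,
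Long, Narayanan and Scott \cite{KLNS21} proved that $\lambda_{2}\geq1/5$, and
Sankar \cite{San24} that $\lambda_{2}\geq1/3$. Long, Narayanan and Yap
\cite{LNY22} obtained $\lambda_{k}\geq k^{-2k^{2}}$ in all dimensions, and
asked for the true value.

In this note we use a counting argument, similar in outline to that of
Nikiforov \cite{Nik09}, to show
that
\[
\lambda_{k}\geq\frac{2}{(k+1)!}.
\]
This formula gives the exponents of Mader and Sankar for $k=1,2$, and improves
the known bound for every $k\geq3$. The explicit statement is:

\begin{theorem}
\label{th1}Let $H$ be a graph with $m\geq1$ edges. If a graph of order $n$ has
at least $32m^{4/r!}n^{r-2/r!}$ edges, then it contains a homeomorph of $H$.
\end{theorem}

We deduce Theorem \ref{th1} from a statement about $r$-partite graphs:

\begin{theorem}
\label{th2}Let $\alpha>0$, let $G$ be a graph of order $n$ with at least
$\alpha n^{r}/r!$ edges, and let $F$ be an $r$-partite graph with $m\geq1$
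edges. If
\[
r4^{r+5}m^{2}\leq\alpha^{r!/2}n,
\]
then $G$ contains a homeomorph of $F$.
\end{theorem}

For a higher power of $\alpha$ we can prescribe the homeomorph. The
\emph{barycentric subdivision} $\sd F$ is the graph whose vertices are the
faces of $F$ and whose edges are the chains of faces
$\sigma_{1}\subset\cdots\subset\sigma_{r}$ with $|\sigma_{i}|=i$. It is an
$r$-partite homeomorph of $F$ with $r!$ times as many edges.

\begin{theorem}
\label{th3}Let $\alpha>0$, let $G$ be a graph of order $n$ with at least
$\alpha n^{r}/r!$ edges, and let $F$ be an $r$-partite graph with $m\geq1$
edges. If
\[
4^{r+1}m\leq\alpha^{r!}n,
\]
then $G$ contains $\sd F$.
\end{theorem}

Theorems \ref{th2} and \ref{th3} rest on counting the copies of a small graph
that does not depend on $F$. We state this count on its own, in the directed
setting of \cite{Nik09}.

Let $[r]=\{1,\ldots,r\}$ and $1\leq b<r$. For a permutation $\pi$ of $[r]$, set
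$\pi[i]=\{\pi(1),\ldots,\pi(i)\}$. Let $B_{b}$ be the graph whose vertices are
the sets $S\subset[r]$ with $1\leq|S|\leq b$, together with new vertices
$z_{b+1},\ldots,z_{r}$, and whose edges are
\[
e_{\pi}=\left(\pi[1],\ldots,\pi[b],z_{b+1},\ldots,z_{r}\right).
\]
Thus $B_{b}$ has $r!/(r-b)!$ distinct edges. We write $v$ for its order; note
that $v<2^{r}$.

\begin{theorem}
\label{th4}Suppose that $\alpha>0$, $|U_{1}|=\cdots=|U_{r}|=n$, and $M$ is a
set of at least $\alpha n^{r}$ elements of $U_{1}\times\cdots\times U_{r}$.
Among the $n^{v}$ maps $f$ on the vertices of $B_{b}$ with $f(S)\in U_{|S|}$
and $f(z_{i})\in U_{i}$, at least
\[
\alpha^{r!/(r-b)!}\,n^{v}
\]
satisfy $f(e_{\pi})\in M$ for all $\pi$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] We do not determine $\lambda_{k}$. For $r=3$ the exponent in Theorem
\ref{th1} is that of \cite{San24}. For $r=4$ the bound $\lambda_{3}\geq3^{-18}$
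of \cite{LNY22} becomes $\lambda_{3}\geq1/12$, while $\lambda_{3}\leq1/3$ by a
construction mentioned there. For the $k$-sphere one may take
$\lambda=2^{1-k}$, see \cite{NePa24}, and we do not know whether $\lambda_{k}$
decays only exponentially.

\item[-] The exponent $r!$ in Theorem \ref{th3} is optimal. Indeed, let $F$ be
complete $r$-partite with classes of size $t$. Then $\sd F$ has
$v_{t}=(t+1)^{r}-1$ vertices and $e_{t}=r!\,t^{r}$ edges. Deleting one edge
from each copy of $\sd F$ in a random graph, we get graphs with
$\Omega\left(n^{r-(v_{t}-r)/(e_{t}-1)}\right)$ edges and no $\sd F$. Since
$(v_{t}-r)/(e_{t}-1)\rightarrow1/r!$ as $t\rightarrow\infty$, the universal
exponent for barycentric subdivisions of $r$-partite graphs is exactly $1/r!$.
The homeomorphs found in \cite{LNY22} are barycentric subdivisions, so Theorem
\ref{th1} is out of reach of that approach.

\item[-] For fixed $\alpha$, Theorem \ref{th3} gives subgraphs of order linear
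in $n$. Applied to $F=\sd H$, it shows that $G$ contains a homeomorph of every
graph $H$ with at most $4^{-r-1}\alpha^{r!}n/r!$ edges. For results of this
kind about $2$-graphs, see Alon, Krivelevich and Sudakov \cite{AKS03}.

\item[-] From \cite{Erd64} we take the following idea, which also appears in
\cite{Nik09}: count a
symmetric configuration by convexity, and compare the count with the number of
ways to place all but one of its vertices, to see that the remaining vertex has
many choices. The new step is Lemma \ref{le}, a form of dependent random choice
that does this for the vertices of $B_{b}$ in turn, with no loss from one
vertex to the next. Theorem \ref{th4} follows from the work of Conlon and Lee
\cite{CoLe17} on reflection hypergraphs; we include a short version of their
folding argument. The use of paths in common links, kept disjoint by a random
coloring, comes from Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ22}
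and from \cite{San24}. For $r=3$, the homeomorph built in Theorem \ref{th2} has
the same form as the one in \cite{San24}.
\end{itemize}

\subsubsection*{Proofs}

We start with notation.

Let $F$ be an $r$-partite graph with classes $V_{1},\ldots,V_{r}$. The
\emph{type} of a face $\sigma$ is the set of those $i$ for which $\sigma$ meets
$V_{i}$. For an edge $e$ of $F$ and a nonempty $S\subset[r]$, let $e_{S}$ be
the subset of $e$ of type $S$.

When $b\in\{r-2,r-1\}$, we also use the set $[r]$ as a name for the vertex
$z_{b+1}$ of $B_{b}$, and let
\[
\mathcal{S}=\{S\subset[r]:1\leq|S|\leq b\}\cup\{[r]\}.
\]
So $\mathcal{S}$ consists of all vertices of $B_{b}$ if $b=r-1$, and of all
vertices except $z_{r}$ if $b=r-2$. If two members of $\mathcal{S}$ lie in a
common edge of $B_{b}$, then one of them contains the other.\bigskip

\begin{proof}[Proof of Theorem \ref{th4}]
Choose $f$ uniformly among the $n^{v}$ maps. Let $\Pi$ be the set of all
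permutations of $[r]$. For $P\subset\Pi$, let $t(P)$ be the probability that
$f(e_{\pi})\in M$ for all $\pi\in P$; in particular, $t(\varnothing)=1$. Set
$\theta=t(\Pi)^{1/r!}$. We have $\theta>0$, since all edges of $B_{b}$ can be
sent to the same element of $M$.

For $1\leq i<r$, let $\tau_{i}$ be the transposition of $i$ and $i+1$. In
exactly one of the sequences $\pi$ and $\tau_{i}\pi$ the value $i$ comes before
the value $i+1$. Call this one $\varphi_{i}(\pi)$ and the other one
$\psi_{i}(\pi)$.

\begin{claim}
\label{cl1}For every $P\subset\Pi$ and $1\leq i<r$,
\[
t(P)^{2}\leq t\left(\varphi_{i}^{-1}(P)\right)t\left(\psi_{i}^{-1}(P)\right)
\quad\text{and}\quad
|\varphi_{i}^{-1}(P)|+|\psi_{i}^{-1}(P)|=2|P|.
\]
\end{claim}

\emph{Proof} Let $P^{+}$ consist of the members of $P$ in which $i$ comes
before $i+1$, and let $P^{-}=P\setminus P^{+}$. Then
\[
\varphi_{i}^{-1}(P)=P^{+}\cup\tau_{i}P^{+},\qquad
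\psi_{i}^{-1}(P)=P^{-}\cup\tau_{i}P^{-}.
\]
Both unions are disjoint, which gives the equality.

Let $\tau_{i}$ act on the vertices of $B_{b}$, fixing $z_{b+1},\ldots,z_{r}$.
This action preserves the sizes of sets and sends $e_{\pi}$ to
$e_{\tau_{i}\pi}$. Let $X^{+}$ consist of the sets containing $i$ but not
$i+1$, let $X^{-}=\tau_{i}X^{+}$, and let $Z$ be the set of the other vertices,
which are all fixed by $\tau_{i}$. The edge $e_{\pi}$ lies in $Z\cup X^{+}$ if
$i$ comes before $i+1$ in $\pi$, and in $Z\cup X^{-}$ otherwise.

Condition on the restriction of $f$ to $Z$, and let $p^{\pm}$ be the
conditional probability that $f(e_{\pi})\in M$ for all $\pi\in P^{\pm}$. By
symmetry, $p^{\pm}$ is also the corresponding probability for
$\tau_{i}P^{\pm}$. As the restrictions of $f$ to $X^{+}$ and $X^{-}$ are
independent,
\[
t(P)=\mathbb{E}\left[p^{+}p^{-}\right],\quad
t\left(\varphi_{i}^{-1}(P)\right)=\mathbb{E}\left[(p^{+})^{2}\right],\quad
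t\left(\psi_{i}^{-1}(P)\right)=\mathbb{E}\left[(p^{-})^{2}\right].
\]
The claim follows by the Cauchy--Schwarz inequality.\hfill$\square$\medskip

Let $\mu$ be the maximum of $t(P)/\theta^{|P|}$ over all $P\subset\Pi$, and
call $P$ \emph{extremal} if it attains $\mu$. By Claim \ref{cl1}, if $P$ is
extremal, then so is $\varphi_{i}^{-1}(P)$.

Suppose that $\mu>1$, and let $P$ be extremal. Then $P\neq\varnothing$. Since
$t(\pi P)=t(P)$ for all $\pi\in\Pi$, we may assume that $P$ contains the
identity. Each $\varphi_{i}$ either fixes a given permutation or removes one of
its inversions, and only the identity is fixed by all of them. Hence
\[
\Phi=(\varphi_{1}\circ\cdots\circ\varphi_{r-1})^{\binom{r}{2}}
\]
sends every permutation to the identity. It follows that $\Phi^{-1}(P)=\Pi$ is
extremal, contrary to $t(\Pi)=\theta^{|\Pi|}$.

Therefore $t(P)\leq\theta^{|P|}$ for all $P$. Let $P$ consist of the $(r-b)!$
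permutations fixing $1,\ldots,b$. They all give the same edge, so
$\alpha\leq t(P)\leq\theta^{(r-b)!}$. Thus
$t(\Pi)=\theta^{r!}\geq\alpha^{r!/(r-b)!}$, as required.
\end{proof}

The next lemma is the common part of the proofs of Theorems \ref{th2} and
\ref{th3}.

\begin{lemma}
\label{le}Let $b\in\{r-2,r-1\}$, and let $G$ be a graph of order $n$ with at
least $\alpha n^{r}/r!$ edges, where $\alpha>0$. Set
$\beta=\alpha^{r!/(r-b)!}$ and $s=\lfloor n/2^{r}\rfloor$, and suppose that
$\beta n\geq4^{r}$. Then there are disjoint sets $W_{x}\subset V(G)$ of size
$s$, one for each vertex $x$ of $B_{b}$, such that the set $\Omega$ of
homomorphisms $f:B_{b}\rightarrow G$ with $f(x)\in W_{x}$ for all $x$ satisfies
\begin{equation}
|\Omega|\geq\beta s^{v}/2.\label{in1}
\end{equation}
Moreover, if $F$ is an $r$-partite graph with $m\geq1$ edges, then there are
jointly distributed random maps $f_{e}$, one for each edge $e$ of $F$, such
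that:

(a) each $f_{e}$ is uniformly distributed on $\Omega$;

(b) for $S\in\mathcal{S}$, all edges $e$ with the same face $e_{S}$ have the
same value $f_{e}(S)$, which we denote by $g(e_{S})$; if $b=r-2$, then also
$f_{e}(z_{r})$ is the same for all $e$;

(c) the probability that $g$ is not injective is less than
$4^{r+1}m/(\beta n)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{th4} with $U_{1}=\cdots=U_{r}=V(G)$, taking for $M$ all
orderings of the edges of $G$. We obtain at least $\beta n^{v}$ homomorphisms
from $B_{b}$ to $G$. At most $\binom{v}{2}n^{v-1}\leq\beta n^{v}/2$ of them are
not injective. If the disjoint sets $W_{x}$ are chosen uniformly at random, a
given injective map satisfies $f(x)\in W_{x}$ for all $x$ with probability
\[
\frac{s^{v}}{n(n-1)\cdots(n-v+1)}\geq\frac{s^{v}}{n^{v}}.
\]
So some choice satisfies (\ref{in1}), and we fix it. Note that
$s\geq n/2^{r+1}$.

For $f\in\Omega$ and $S\in\mathcal{S}$, let $N(f,S)$ be the set of
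$u\in W_{S}$ such that changing the value $f(S)$ to $u$ leaves $f$ in $\Omega$.
Split $\Omega$ into classes of maps that agree at all vertices other than $S$.
The class of $f$ has $|N(f,S)|$ members, and there are at most $s^{v-1}$
classes. This has two consequences for a uniformly distributed $f\in\Omega$.
First, if we replace $f(S)$ by a uniformly chosen element of $N(f,S)$, the new
map is again uniform on $\Omega$. Second, by (\ref{in1}),
\begin{equation}
\mathbb{E}\,\frac{1}{|N(f,S)|}\leq\frac{s^{v-1}}{|\Omega|}\leq\frac{2}{\beta s}
\leq\frac{2^{r+2}}{\beta n}.\label{in2}
\end{equation}

Choose $f_{0}\in\Omega$ uniformly, and start with $f_{e}=f_{0}$ for all $e$. We
treat the sets $S\in\mathcal{S}$ one at a time, in order of nondecreasing size.
We maintain that each $f_{e}$ is uniform on $\Omega$, that $f_{e}(T)=g(e_{T})$
for every treated set $T$, and that $f_{e}$ agrees with $f_{0}$ elsewhere.

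Let $S$ be the next set. The set $N(f_{e},S)$ is determined by the values of
$f_{e}$ at the other vertices of the edges of $B_{b}$ through $S$. Such a
vertex is either a proper subset $T$ of $S$, where the value is $g(e_{T})$, or
an untreated vertex, where the value is that of $f_{0}$. Hence $N(f_{e},S)$ is
the same for all edges $e$ with the same face $\sigma=e_{S}$. Call this set
$N(\sigma)$, and let
\[
L_{S}=\sum_{\sigma\text{ of type }S}\frac{1}{|N(\sigma)|}.
\]

We choose the vertices $g(\sigma)$ for the faces of type $S$ so that, given all
earlier choices, each $g(\sigma)$ is uniform on $N(\sigma)$. If $L_{S}>1$, we
choose them independently. If $L_{S}\leq1$, we make them distinct, as follows.
Consider the matrix whose entry in position $(\sigma,u)$ is $1/|N(\sigma)|$ for
$u\in N(\sigma)$, and $0$ for the other $u\in W_{S}$. Its row sums are $1$ and
its column sums are at most $1$. By the Birkhoff--von Neumann theorem, it is a
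convex combination of $(0,1)$-matrices with one $1$ in each row and at most one
in each column. We pick one of these matrices, with probability equal to its
coefficient, and read $g$ from it.

In either case, set $f_{e}(S)=g(e_{S})$ for all $e$. By the first consequence
above, each $f_{e}$ remains uniform on $\Omega$. When all sets have been
treated, (a) and (b) hold.

There are at most $m$ faces of each type, so (\ref{in2}) and Markov's
inequality give
\[
\mathbb{P}(L_{S}>1)\leq\mathbb{E}L_{S}\leq\frac{2^{r+2}m}{\beta n}.
\]
Faces of different types are sent to disjoint sets, so $g$ is injective unless
some $L_{S}$ exceeds $1$. Since $|\mathcal{S}|<2^{r}$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Apply Lemma \ref{le} with $b=r-1$. Then $\beta=\alpha^{r!}$ and
$\beta n\geq4^{r+1}m$, and $g$ is defined on all faces of $F$. By (c), there is
an outcome in which $g$ is injective. Every edge of $\sd F$ has the form
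$\{e_{\pi[1]},\ldots,e_{\pi[r]}\}$ for some edge $e$ of $F$ and some
permutation $\pi$. By (b), its image under $g$ is
$\{f_{e}(\pi[1]),\ldots,f_{e}(\pi[r])\}$, which is an edge of $G$ because
$f_{e}\in\Omega$. So $g$ embeds $\sd F$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Call the faces of $F$ of size $r-1$ \emph{ridges}. For each ridge $\tau$, take
a new vertex in the class missed by $\tau$, and add it to $\tau$ to form a new
edge $\tau^{+}$. Together with the edges of $F$, these edges form an
$r$-partite graph $F^{+}$ with at most $(r+1)m$ edges.

Apply Lemma \ref{le} to $F^{+}$ with $b=r-2$, so that $\beta=\alpha^{r!/2}$ and
$\beta n\geq r4^{r+5}m^{2}$. Now $g$ is defined on the faces of size at most
$r-2$ and on the edges of $F^{+}$, and $g(e)=f_{e}(z_{r-1})$. Write $w$ for the
common value of $f_{e}(z_{r})$. By (c), the probability that $g$ is not
injective is less than $1/4$.

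Let $W=W_{z_{r-1}}\cup W_{z_{r}}$, and fix a linear order on $W$. Set
$q=2^{r+2}m$. Give each vertex of $W$ one of $q$ colors uniformly at random,
independently of the other vertices and of the maps $f_{e}$.

Let $\Gamma$ be a $2$-graph on $W$. For $U\subset W$ and $x\in W$, let
$\rho_{U}(x)$ be the least vertex that can be reached from $x$ by a path of
$\Gamma$ whose vertices other than $x$ lie in $U$; the path of length $0$ is
allowed. A color with class $U$ \emph{separates} an edge $xy$ of $\Gamma$ if
$\rho_{U}(x)\neq\rho_{U}(y)$. An edge is \emph{loose} if more than $q/4$ colors
separate it.

\begin{claim}
\label{cl2}For every fixed $2$-graph $\Gamma$ on $W$, the expected number of
loose edges is at most $8qs$.
\end{claim}

\emph{Proof} Let $U$ be the class of a fixed color, and let $x\in W$. Call a
neighbor $y$ of $x$ \emph{pivotal} if
$\rho_{U\cup\{y\}}(x)\neq\rho_{U\setminus\{y\}}(x)$. This event is independent
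of the event $y\in U$, which has probability $1/q$.

Among the paths from $x$ to $\rho_{U}(x)$ whose other vertices lie in $U$, take
a shortest one. It contains at most one neighbor of $x$, and it contains every
pivotal vertex of $U$. So at most one pivotal vertex lies in $U$, and therefore
the expected number of pivotal vertices is at most $q$.

If $y$ is a neighbor of $x$ with $\rho_{U}(y)<\rho_{U}(x)$, then
\[
\rho_{U\cup\{y\}}(x)\leq\rho_{U}(y)<\rho_{U}(x)\leq\rho_{U\setminus\{y\}}(x),
\]
and so $y$ is pivotal. Summing over the $2s$ vertices $x$, we see that each
color separates at most $2qs$ edges on average. Hence the expected number of
loose edges is at most $q\cdot2qs/(q/4)=8qs$.\hfill$\square$\medskip

For $f\in\Omega$ and a set $T\subset[r]$ of size $r-1$, let $\Gamma(f,T)$ be
the $2$-graph on $W$ in which $x\in W_{z_{r-1}}$ and $y\in W_{z_{r}}$ are
joined if
\[
\{f(S_{1}),\ldots,f(S_{r-2}),x,y\}
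\]
is an edge of $G$ for every chain $S_{1}\subset\cdots\subset S_{r-2}\subset T$
with $|S_{i}|=i$. The pair $f(z_{r-1})f(z_{r})$ is always an edge of
$\Gamma(f,T)$. Also, $\Gamma(f,T)$ is determined by the values of $f$ at the
vertices other than $z_{r-1}$ and $z_{r}$, and these values can be chosen in at
most $s^{v-2}$ ways. So, if $f$ is uniform on $\Omega$ and independent of the
coloring, Claim \ref{cl2} and (\ref{in1}) give
\begin{equation}
\mathbb{P}\left(f(z_{r-1})f(z_{r})\text{ is loose in }\Gamma(f,T)\right)
\leq\frac{s^{v-2}\cdot8qs}{|\Omega|}\leq\frac{16q}{\beta s}
\leq\frac{2^{2r+7}m}{\beta n}.\label{in3}
\end{equation}

Let $\tau$ be a ridge of type $T$. By (b), the $2$-graph $\Gamma(f_{e},T)$ is
the same for all edges $e$ of $F^{+}$ containing $\tau$. Call it
$\Gamma_{\tau}$. There are $rm$ pairs $(\tau,e)$ in which $e$ is an edge of $F$
and $\tau\subset e$ is a ridge. For each of them consider the two edges
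$g(e)w$ and $g(\tau^{+})w$ of $\Gamma_{\tau}$. By (a) and (\ref{in3}), the
probability that any of these edges is loose in its $2$-graph is at most
\[
2rm\cdot\frac{2^{2r+7}m}{\beta n}=\frac{r4^{r+4}m^{2}}{\beta n}\leq\frac{1}{4}.
\]
We may therefore fix an outcome in which none of them is loose and $g$ is
injective.

For each pair $(\tau,e)$, at least $q/2$ colors separate neither $g(e)w$ nor
$g(\tau^{+})w$ in $\Gamma_{\tau}$. If $U$ is the class of such a color, then
\[
\rho_{U}(g(e))=\rho_{U}(w)=\rho_{U}(g(\tau^{+})),
\]
so $\Gamma_{\tau}$ contains a path from $g(\tau^{+})$ to $g(e)$ whose inner
vertices lie in $U$. At most $(r+1)m$ colors appear on the vertices $g(e')$,
where $e'$ runs over the edges of $F^{+}$, and
\[
(r+1)m+rm\leq2^{r+1}m=q/2.
\]
Hence we can assign suitable colors to the $rm$ pairs greedily, so that they
are distinct and appear on no vertex $g(e')$. We obtain paths
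$P(\tau,e)\subset\Gamma_{\tau}$ from $g(\tau^{+})$ to $g(e)$ with pairwise
disjoint sets of inner vertices. No inner vertex is in the image of $g$, since
the faces of size at most $r-2$ are sent outside $W$.

Let $K$ consist of the sets
\[
\{g(\sigma_{1}),\ldots,g(\sigma_{r-2}),x,y\},
\]
where $\sigma_{1}\subset\cdots\subset\sigma_{r-2}\subset\tau\subset e$ is an
edge of $\sd F$ and $xy$ is an edge of $P(\tau,e)$. By the definition of
$\Gamma_{\tau}$, the graph $K$ is a subgraph of $G$. Each edge of $\sd F$
contains exactly one pair $\{\tau,e\}$ formed by a ridge and an edge of $F$.
Thus $K$ is isomorphic to the graph obtained from $\sd F$ by subdividing each
segment $\{\tau,e\}$ into a path of the same length as $P(\tau,e)$, and
subdividing the simplices through this segment accordingly. So $K$ is a
homeomorph of $\sd F$, and hence of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
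The graph $F=\sd H$ is $r$-partite and has $r!\,m$ edges. Set
$\alpha=32\,r!\,m^{4/r!}n^{-2/r!}$, so that the given graph has at least
$\alpha n^{r}/r!$ edges. Then
\[
\alpha^{r!/2}n=(32\,r!)^{r!/2}m^{2}\geq r4^{r+5}(r!\,m)^{2}.
\]
Indeed, for $r=3$ both sides equal $192^{3}m^{2}$. For $r\geq4$ we have
$r!/2\geq r+5$, and so $32^{r!/2}\geq4^{r+5}$ and $(r!)^{r!/2}\geq r(r!)^{2}$.
Now Theorem \ref{th2} yields a homeomorph of $F$, which is also a homeomorph of
$H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS03} N. Alon, M. Krivelevich, B. Sudakov, Tur\'{a}n numbers of
bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab.
Comput.} \textbf{12} (2003), 477--494.

\bibitem{CoLe17} D. Conlon, J. Lee, Finite reflection groups and graph norms,
\emph{Adv. Math.} \textbf{315} (2017), 130--165.

\bibitem{Erd64} P. Erd\H{o}s, On extremal problems of graphs and generalized
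graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{KLNS21} P. Keevash, J. Long, B. Narayanan, A. Scott, A universal
exponent for homeomorphs, \emph{Israel J. Math.} \textbf{243} (2021), 141--154.

\bibitem{KPTZ22} A. Kupavskii, A. Polyanskii, I. Tomon, D. Zakharov, The
extremal number of surfaces, \emph{Int. Math. Res. Not.} (2022), 13246--13271.

\bibitem{LNY22} J. Long, B. Narayanan, C. Yap, Simplicial homeomorphs and
trace-bounded hypergraphs, \emph{Discrete Anal.} (2022), Paper No. 6, 12 pp.

\bibitem{Mad67} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte
von Graphen, \emph{Math. Ann.} \textbf{174} (1967), 265--268.

\bibitem{NePa24} A. Newman, M. Pavelka, A conditional lower bound for the
Tur\'{a}n number of spheres, arXiv:2403.05364.

\bibitem{Nik09} V. Nikiforov, Complete $r$-partite subgraphs of dense
$r$-graphs, \emph{Discrete Math.} \textbf{309} (2009), 4326--4331.

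\bibitem{San24} M. Sankar, An improved Tur\'{a}n exponent for 2-complexes,
arXiv:2408.09029.

\end{thebibliography}

\end{document}
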